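\documentclass[10pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newtheorem*{Ex}{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title[Noncommutative B-quadrilateral lattices]
{Noncommutative B-quadrilateral lattices: existence, rigidity and
quaternionic classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The B-(Moutard) reduction of the quadrilateral lattice is known to be
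consistent for all initial data only over commutative division rings. We
determine, over any division ring and in any dimension, which initial data on
a cube are consistent. We then show that every noncommutative division ring
with infinite centre carries B-lattices on $\ZZ^N$ in which no hypercube is
commutative. They are built from pairs of solutions of the lattice potential
KdV equation. Under a regularity assumption, such nowhere commutative lattices
are determined by one dimensional data, and over the quaternions the KdV
construction gives all of them.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The B-reduction and commutativity}
A quadrilateral lattice is a map of $\ZZ^N$ into a projective space with
planar elementary quadrilaterals \cite{MQL}. Its B-reduction \cite{BQL}
requires in addition that the points $x$, $T_iT_jx$, $T_iT_kx$, $T_jT_kx$ be
coplanar, where $T_i$ is the shift in the $i$-th direction. Over a field the
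reduction is described by the discrete Moutard equations \cite{NiSchief} and
by Miwa's discrete BKP equation \cite{Miwa}, or equivalently by the
star-triangle map \cite{Kashaev,KoSchief}.

Quadrilateral lattices make sense over any division ring $\DD$ \cite{Doliwa}
and over matrix rings \cite{ABS}. The B-reduction is more delicate. Doliwa
\cite[Section 4]{Doliwa} proved that it is multidimensionally consistent if
and only if $\DD$ is commutative. The incidence theorem behind this is that of
M\"obius on mutually inscribed tetrahedra. Izosimov \cite{Izosimov} has
recently explained by the topology of surfaces why theorems of this kind fail
without commutativity, and has extended his analysis to general rings. A
different approach to noncommutative equations of B type, by quasi-Pfaffians,
is taken in \cite{GLY}.

The results of \cite{Doliwa,Izosimov} decide whether \emph{all} initial data
are consistent. They do not say which data are, or whether any B-lattice of
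dimension $N\geq4$ is truly noncommutative. We prove the following.
\begin{itemize}
\item[(i)] Over any $\DD$, initial data extend to an $N$-dimensional B-cube
exactly when a certain matrix has all its odd principal submatrices singular
and all its even ones invertible (Theorem~\ref{th:crit}). Doliwa's obstruction
is the condition of order three.
\item[(ii)] If $\DD$ is noncommutative with infinite centre, then for every
$N\geq4$ there are B-lattices on the whole of $\ZZ^N$ with no commutative
hypercube (Theorem~\ref{th:exist}).
\item[(iii)] Over any $\DD$, a regular B-lattice with no commutative hypercube
on a box with sides $L_1,\dots,L_N$ is fixed, in the sense of its Moutard
coefficients, by $2\sum L_i-3$ of them (Theorem~\ref{th:rigid}). Over a field
$\sum_{i<j}L_iL_j$ coefficients are free.
\item[(iv)] Over a quaternion algebra, every regular B-cube of dimension
$N\geq4$ is commutative or has coefficients
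\[
g_{ij}=\frac{(T_iu-T_ju)(T_iw-T_jw)}{\alpha_i-\alpha_j},
\]
where $u$ is a quaternionic and $w$ a central solution of the lattice
potential KdV equation. If no elementary $N$-cube of a regular lattice is
commutative, then one pair $u,w$ describes the whole lattice
(Theorem~\ref{th:class}).
\end{itemize}
Regularity is a genericity condition, defined in Section~\ref{sec:BQL}. For
Hamilton's quaternions it says that no ratio of two terms of the BKP equation
is real.

In the commutative case the matrix in (iv) is the one whose Pfaffian was
factorized by Okada \cite{Okada}, see also \cite{IOTZ}. Two dimensional
reductions of real Moutard nets are familiar from the theory of isothermic
surfaces \cite{BS-Moutard}. The noncommutative lattice KdV equation and its
Lax pair are also known \cite{FNC}; for consistency of noncommutative
quad-equations see \cite{BS-NC}.

Section~\ref{sec:BQL} contains the Moutard description of B-lattices and the
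proof of (i). Statements (ii), (iii) and (iv) are proved in
Sections~\ref{sec:KdV}, \ref{sec:rigid} and \ref{sec:class}.

\subsection{Some facts about division rings}\label{sec:facts}
Throughout, $\FF$ is the centre of $\DD$, subfields are commutative, and
scalars multiply vectors from the right. A \emph{quaternion algebra} is a
division ring of dimension four over its centre.

We call a family of nonzero elements \emph{abelian} if its ratios
$c\,c'^{-1}$ commute with one another, that is, if it lies in $\KK c$ for a
subfield $\KK\supset\FF$. The property is preserved by the maps $c\mapsto acb$
and $c\mapsto c^{-1}$. A family whose span over $\FF$ has dimension at most
two is abelian. In a quaternion algebra the converse also holds.

An element is \emph{regular} if its centralizer is commutative. The
centralizer is then a maximal subfield, and two commuting regular elements
have the same centralizer. If $[\DD:\FF]=r^2<\infty$, then $\rho$ is regular
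exactly when $1,\rho,\dots,\rho^{r-1}$ are independent over $\FF$. This is a
nonempty Zariski open condition, and for quaternions it means
$\rho\notin\FF$.

We also use a standard genericity argument, going back to Amitsur
\cite{Amitsur}. Let $\FF$ be infinite and let $t$ be a central variable.
Suppose that a rational expression in $z$ with coefficients in $\DD$ is
defined and nonzero at $z(t_0)$, where $z(t)\in\DD[t]$ and $t_0\in\FF$. Then
it gives a nonzero element of $\DD(t)$, and it is defined and nonzero at
$z(t)$ for all but finitely many $t\in\FF$. Any finite subset of $\DD$ lies on
one polynomial curve. Hence \emph{finitely many such requirements on $z$ can
be met together if each can be met separately}. When $[\DD:\FF]<\infty$ we may
also require values to be regular, since this is the nonvanishing of a minor.

\section{B-quadrilateral lattices in spaces over division rings}
\label{sec:BQL}

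\subsection{The Moutard and BKP equations}
A \emph{box} is a product of $N\geq3$ intervals of $\ZZ$, finite or infinite,
each with at least two points. Its elementary cells of dimensions $2,3,4$ are
called faces, hexahedra and hypercubes. A vertex $n$ is even or odd according
to $n_1+\dots+n_N$. Subscripts on $\bx$, $u$ and $w$ denote shifts.

\begin{Def}
A map $x$ from a box to $\PP^M(\DD)$, $M\geq N$, is a \emph{B-lattice} if
\begin{itemize}
\item[(a)] the vertices of each face are coplanar, with no three collinear,
and each elementary $N$-cube spans a subspace of dimension $N$;
\item[(b)] in each hexahedron the four even vertices are coplanar, and so are
the four odd ones.
\end{itemize}
\end{Def}
By (a), any vertex of a cell and its neighbours in the cell are independent
and span the cell. On $\ZZ^N$ with $N\geq4$, condition (b) is equivalent to
the one-sided constraint quoted in the Introduction
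\cite[Section 4]{Doliwa}.

We shall work with the Moutard equations
\begin{equation}\label{eq:Moutard}
(\bx_{ij}-\bx)\,g_{ij}=\bx_i-\bx_j,\qquad g_{ji}=-g_{ij}\in\DD\setminus\{0\},
\end{equation}
and with the nonlinear system
\begin{equation}\label{eq:BKP}
g_{jk}\,(T_kg_{ij})\,g_{ik}=s_{ijk},\qquad
s_{ijk}:=g_{ij}+g_{jk}+g_{ki},\qquad i,j,k\ \text{distinct}.
\end{equation}
Solutions of \eqref{eq:BKP} are always understood to be skew-symmetric and
nowhere zero. Over a field, the substitution
$g_{ij}=\tau\,T_iT_j\tau/(T_i\tau\,T_j\tau)$, $i<j$, turns \eqref{eq:BKP} into
Miwa's equation.

\begin{Lem}\label{lem:hex}
Let $\bx,\bx_1,\bx_2,\bx_3$ be independent, and let $\bx_{ij}$ be defined by
\eqref{eq:Moutard}. The Moutard equations on the other three faces of the
hexahedron can be satisfied if and only if $g_{12},g_{23},g_{31}$ is an
abelian triple and $s_{123}\neq0$. The same conditions are equivalent to the
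solvability of \eqref{eq:BKP}, which then gives the coefficients of those
faces.
\end{Lem}
\begin{proof}
Put $a_1=g_{23}$, $a_2=g_{31}$, $a_3=g_{12}$ and $s=s_{123}$. The equation on
the face opposite to $(1,2)$ reads
\[
\bx_{123}=\bx_3+\bigl[(\bx_1-\bx_3)g_{13}^{-1}-(\bx_2-\bx_3)g_{23}^{-1}\bigr]
(T_3g_{12})^{-1}.
\]
It says that $\bx_{123}=\sum\bx_i\gamma_i$ with $\sum\gamma_i=1$ and
$a_2\gamma_1=a_1\gamma_2=-(T_3g_{12})^{-1}$. The three faces together give
$a_i\gamma_j=a_j\gamma_i\ne0$. Summing over $i$ we get $s\gamma_j=a_j$. So
$s\neq0$, $\gamma_j=s^{-1}a_j$, and the conditions become
$a_is^{-1}a_j=a_js^{-1}a_i$, which means that the triple is abelian. In that
case these $\gamma_j$ solve all three equations, and
$T_3g_{12}=-a_1^{-1}sa_2^{-1}$ as in \eqref{eq:BKP}. The same relations
express the compatibility of \eqref{eq:BKP} with $T_kg_{ji}=-T_kg_{ij}$.
\end{proof}

Read from an adjacent vertex of its face, equation \eqref{eq:Moutard} keeps
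its form, with $g_{ij}$ replaced by $g_{ij}^{-1}$. By the Lemma, system
\eqref{eq:BKP} is therefore covariant under reflections of the box as well.
The coefficients of a cell \emph{at a vertex} are those obtained after
reflecting the cell so that this vertex becomes its lowest one.

\begin{Prop}\label{prop:gauge}
A B-lattice has homogeneous coordinates satisfying \eqref{eq:Moutard}. They
are unique up to one constant factor at the even vertices and one at the odd
vertices, and their coefficients solve \eqref{eq:BKP}. Conversely, if $\DD$ is
infinite, every solution of \eqref{eq:BKP} comes from a B-lattice in
$\PP^M(\DD)$, for any $M\geq N$.
\end{Prop}
\begin{proof}
Call representatives of the two ends of a diagonal of a face \emph{matched} if
their difference represents the intersection point of the two diagonals.
Matching is a bijection commuting with scalars, and \eqref{eq:Moutard} says
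that all diagonals are matched.

In a hexahedron, the planes of the even and of the odd vertices meet in a line
$\ell$ containing the six intersection points. No vertex lies on $\ell$,
because no vertex lies in the plane of its three neighbours. Normalize the
representatives in either plane by a linear form vanishing on $\ell$. This
matches all diagonals in that plane. So matching has trivial holonomy around
every triangle of diagonals of a hexahedron.

The neighbours of a vertex $v$, with these diagonals and triangles, form the
$2$-skeleton of a join of $N\geq3$ nonempty sets, which is simply connected.
Thus a representative at one neighbour extends uniquely to a matched family at
all neighbours. Attach to each even vertex the set of these families, and to
each odd vertex the set of its representatives. Evaluation gives bijections
along the edges of the box, with trivial holonomy around each face. The box is
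simply connected, so we obtain matched representatives at all odd vertices,
unique up to a factor. The even vertices are treated in the same way, and
Lemma~\ref{lem:hex} gives \eqref{eq:BKP}.

For the converse, build the box by attaching layers one at a time. Prescribe a
vector $\boldsymbol z$ at one vertex of the new layer. The equations on the
side faces transport it along the layer by invertible affine maps. By
Lemma~\ref{lem:hex}, the transport is independent of the path, and
\eqref{eq:Moutard} holds on the faces inside the layer. On the first $N$-cube
take $\bx,\bx_1,\dots,\bx_N$ independent. At each later step, a new $N$-cube
has full dimension unless $\boldsymbol z$ lies in a certain proper affine
subspace. Finitely many such subspaces can be avoided since $\DD$ is infinite.
Conditions (a) and (b) then follow from \eqref{eq:Moutard} and the formula
$\bx_{123}=\sum\bx_i\gamma_i$.
\end{proof}

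The remaining gauge freedom acts by $g_{ij}\mapsto a^{-1}g_{ij}b$ at even
vertices and by $g_{ij}\mapsto b^{-1}g_{ij}a$ at odd ones.

\begin{Def}
A cell is \emph{commutative} if in some gauge all its coefficients lie in a
subfield. A hexahedron is \emph{regular} if the ratio of any two of its four
terms $g_{ij},g_{jk},g_{ki},s_{ijk}$ is a regular element. A lattice is
regular if all its hexahedra are.
\end{Def}
Geometrically, a cell is commutative when it lies in a subgeometry over a
subfield. By \eqref{eq:BKP}, this happens exactly when its coefficients at one
vertex, and then at every vertex, form an abelian family. In particular every
hexahedron is commutative.

Regularity does not depend on the gauge, which only conjugates the ratios. It
does not depend on the vertex either: in a commutative gauge the four terms at
an adjacent vertex are the same up to order, signs and a common factor. The
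ratios of a regular hexahedron at a given vertex have a common centralizer. We
call it the \emph{field of the hexahedron} at that vertex.

\subsection{The consistency criterion}
Consider initial data of the B-constraint: independent points
$x_0,x_1,\dots,x_N$, and points $x_{ij}\in\langle x_0,x_i,x_j\rangle$ as in
(a), with all quadruples $x_0,x_{ij},x_{ik},x_{jk}$ coplanar. We can scale the
representatives so that
\begin{equation}\label{eq:init}
\bx_{ij}=\bx_0+(\bx_i-\bx_j)g_{ij}^{-1}
\end{equation}
holds for $i=1$. The coplanarity conditions then give this form for all $i,j$.
Conversely, any nonzero $g_{ij}=-g_{ji}$ define such data. Let $G$ be the
matrix with indices $0,\dots,N$, zero diagonal, and
\[
G_{ij}=g_{ij},\qquad G_{i0}=1,\qquad G_{0i}=-1\qquad(i,j\geq1).
\]

\begin{Th}\label{th:crit}
Over any division ring, the data \eqref{eq:init} extend to a B-lattice on
$\{0,1\}^N$ if and only if all principal submatrices of $G$ of odd order are
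singular and all those of even order are invertible.
\end{Th}
\begin{proof}
Take $\bx_0,\dots,\bx_N$ as the standard basis. Let $e^l$ be the coordinate
forms and $\phi^l$ the rows of $G$. For $A\subset\{0,\dots,N\}$ put
$\psi_A^l=\phi^l$ if $l\in A$, and $\psi^l_A=e^l$ otherwise. The common kernel
of the forms $\psi_A^l$ is the kernel of the principal submatrix $G[A]$.
Identify a vertex $n$ with the set $\{i:n_i=1\}$, to which we add $0$ if $n$
is even. The vertices then correspond to all subsets of odd size.

Suppose that the lattice exists. We claim that at the vertex $A$ the form
$\psi_A^l$ vanishes, while the other member of the pair $e^l,\phi^l$ does not.
For $l\geq1$, the facet $n_l=0$ spans the hyperplane $e^l=0$. The facet
$n_l=1$ is spanned by $\bx_l$ and the $\bx_{li}$, so by \eqref{eq:init} it
spans the hyperplane $\phi^l=0$. By (a), no vertex lies in the span of the
opposite facet. For $l=0$, the functions $e^0(\bx)$ and $-\phi^0(\bx)$ are
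scalar solutions of \eqref{eq:Moutard}. They have the same initial values as
the indicator functions of the even and of the odd vertices, which are also
solutions, and so they coincide with them. This proves the claim.

It follows that $G[A]$ is singular for odd $|A|$. For even $|E|$, the values
of the forms $\psi_E^l$ at the vertices $E\triangle\{m\}$, $m=0,\dots,N$, make
a diagonal matrix with nonzero diagonal. Hence $G[E]$ is invertible.

Conversely, assume the conditions on $G$. For odd $|A|$ the kernel of $G[A]$
is one dimensional and defines a point $x_A$. The other member of the pair
$e^l,\phi^l$ does not vanish at $x_A$, because $G[A\triangle\{l\}]$ is
invertible. In particular the points $x_A$ are distinct. Normalize them by
$e^0=1$ at even vertices and $\phi^0=-1$ at odd vertices.

On a face in directions $i,j$, both differences along the diagonals are
annihilated by $e^0$, $\phi^0$ and the $N-2$ forms $\psi_A^l$, $l\neq0,i,j$,
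which are common to the four vertices. These $N$ forms are independent.
Indeed, without $\phi^0$ they are part of a basis, and they vanish at an odd
vertex of the face, where $\phi^0$ does not. So the two differences are
proportional, and \eqref{eq:Moutard} holds on every face. The vertices
$\{0\}$, $\{i\}$, $\{0,i,j\}$ are $\bx_0$, $\bx_i$ and \eqref{eq:init}. Thus
we have a B-lattice with the given data.
\end{proof}

\begin{Rem}
The matrix $G[\{i,j,k\}]$, $i,j,k\geq1$, is singular exactly when
$g_{ij},g_{jk},g_{ki}$ is an abelian triple. This fails for the triple $1,a,b$
when $ab\neq ba$. Over a field, on the other hand, every alternating matrix of
odd order is singular. So Theorem~\ref{th:crit} contains the theorem of
\cite{Doliwa}. The condition of order five does not follow from those of order
three, as we shall see in Section~\ref{sec:class}. Matrices over fields whose
principal submatrices have even rank are studied in \cite{Brijder}.
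\end{Rem}

\section{B-lattices from the lattice KdV equation}\label{sec:KdV}
Let $\alpha_i=\alpha_i(n_i)\in\FF$, with $\alpha_i\neq\alpha_j$ for $i\neq j$.
The lattice potential KdV equation is
\begin{equation}\label{eq:KdV}
(u_{ij}-u)(u_i-u_j)=\alpha_i-\alpha_j .
\end{equation}
The two factors commute, because their product is central and nonzero. Hence
the equation is invariant under reflections.

\begin{Prop}\label{prop:KdV}
Let $u$ and $w$ solve \eqref{eq:KdV} with the same parameters, and let every
value of $u$ commute with every value of $w$. Then
\begin{equation}\label{eq:g}
g_{ij}=\frac{(u_i-u_j)(w_i-w_j)}{\alpha_i-\alpha_j}
\end{equation}
solves \eqref{eq:BKP}.
\end{Prop}
\begin{proof}
Fix $k$ and put $U_i=u_i-u_k$, $W_i=w_i-w_k$, $a_i=\alpha_i-\alpha_k$.
Expanding both sides we find
\begin{equation}\label{eq:s}
s_{ijk}=\frac{(U_i-U_j)(W_i-W_j)}{a_i-a_j}+\frac{U_jW_j}{a_j}
-\frac{U_iW_i}{a_i}
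=\frac{(a_iU_j-a_jU_i)(a_iW_j-a_jW_i)}{a_ia_j(a_i-a_j)}.
\end{equation}
Equation \eqref{eq:KdV} on the faces $(i,k)$ and $(j,k)$ gives
\[
u_{ik}-u_{jk}=a_iU_i^{-1}-a_jU_j^{-1}=U_j^{-1}(a_iU_j-a_jU_i)U_i^{-1},
\]
and similarly for $w$. Therefore
\[
g_{jk}^{-1}s_{ijk}\,g_{ik}^{-1}
=\frac{(u_{ik}-u_{jk})(w_{ik}-w_{jk})}{\alpha_i-\alpha_j}=T_kg_{ij}.\qedhere
\]
\end{proof}

\begin{Rem}
The computation is valid in any associative ring in which the differences in
\eqref{eq:g} are invertible. For example, one may take $u\otimes1$ and
$1\otimes w$ with two matrix solutions, which leads to the setting of
\cite{ABS}.
\end{Rem}

\begin{Th}\label{th:exist}
Let $\DD$ be noncommutative with infinite centre, and let $M\geq N\geq4$.
There is a B-lattice $\ZZ^N\to\PP^M(\DD)$ with no commutative hypercube. Its
coefficients have the form \eqref{eq:g} with $\FF$-valued $w$. If
$[\DD:\FF]<\infty$, the lattice can be chosen regular.
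\end{Th}

We need the known consistency of \eqref{eq:KdV}, in a form that controls the
singularities.

\begin{Lem}\label{lem:layer}
Let $u$ solve \eqref{eq:KdV} on a finite box, possibly of lower dimension.
Attach a layer, with a parameter $\lambda\in\FF$ different from those already
used. For all but finitely many $z\in\DD$, the solution extends to the layer
with the value $z$ at a given new vertex. The other new values are images of
$z$ under fractional linear bijections of $\DD\cup\{\infty\}$.
\end{Lem}
\begin{proof}
Write $u'$ for the new value next to $u$, and put $b_j=\lambda-\alpha_j$. The
equations on the side faces are
\begin{equation}\label{eq:side}
u'_j=u+b_j(u'-u_j)^{-1}.
\end{equation}
This is the fractional linear map with matrix
\[
E(u)\begin{pmatrix}0&b_j\\1&0\end{pmatrix}E(-u_j),\qquad
E(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}.
\]
Put $d=u-u_{ij}$ and $e=u_i-u_j$, so that $de=ed=b_i-b_j$. Transport in the
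direction $i$ and then $j$ has the matrix
$E(u_i)\left(\begin{smallmatrix}b_j&0\\d&b_i\end{smallmatrix}\right)E(-u_i)$.
It is symmetric in $i,j$ because
\[
E(e)\begin{pmatrix}b_j&0\\d&b_i\end{pmatrix}
=\begin{pmatrix}b_i&0\\d&b_j\end{pmatrix}E(e).
\]
So the transport is independent of the path, and only finitely many $z$
produce an infinite value somewhere.

It remains to check \eqref{eq:KdV} inside the layer. Put $P=u'-u_i$,
$Q=u'-u_j=P+e$ and $R=u_i'-u_{ij}=d+b_iP^{-1}$. Then
\[
u'_{ij}-u'=b_jR^{-1}-P=-R^{-1}dQ,\qquad
dQ\,(u'_i-u'_j)=dQ\,(b_iP^{-1}-b_jQ^{-1})=(b_i-b_j)R .
\]
Hence $(u'_{ij}-u')(u'_i-u'_j)=\alpha_i-\alpha_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Exhaust $\ZZ^N$ by attaching layers to a hexahedron, first completing it to an
$N$-cube, and using a new parameter at each step. Lemma~\ref{lem:layer},
applied to the infinite field $\FF$, provides $w$. By
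Propositions~\ref{prop:gauge} and~\ref{prop:KdV} it remains to choose $u$.

As $w$ is central, a hypercube is commutative exactly when at one of its
vertices the triple $u_1-u_4$, $u_2-u_4$, $u_3-u_4$ is abelian. If it is not,
the triple is independent over $\FF$. Then each hexahedron of the hypercube
has, at each vertex,
\[
\rho=(u_1-u_3)(u_2-u_3)^{-1}\notin\FF .
\]
We start from a hexahedron with $\rho\notin\FF$ and keep all hypercubes
noncommutative. For each new hypercube this is the nonvanishing of a
commutator that is rational in $z$. By Section~\ref{sec:facts} we may treat
the new hypercubes separately. By Lemma~\ref{lem:layer} it is enough to find,
for each of them, infinitely many suitable values $u'$ at one of its vertices.

If the hypercube joins the new layer to the old box, we need
$(u'-u_3)(u_2-u_3)^{-1}$ not to commute with $\rho$. This holds for infinitely
many $u'$.

If the hypercube lies inside the new layer, it is adjacent to an old
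noncommutative hypercube. Put $u'=u_4+tc^{-1}$ with $t\in\FF$. By
\eqref{eq:side}, the expressions $u'_1-u'_3$, $u'_2-u'_3$, $t(u'_4-u'_3)$
extend to $t=0$ with the values $X_1$, $X_2$, $b_4c$, where
\[
X_j=b_j(u_4-u_j)^{-1}-b_3(u_4-u_3)^{-1}.
\]
The three elements $(u_4-u_j)^{-1}$ do not form an abelian triple, so they are
independent over $\FF$. Hence $X_1X_2^{-1}\notin\FF$. Choose $c$ so that
$cX_2^{-1}$ does not commute with $X_1X_2^{-1}$. Then the hypercube is
noncommutative for all but finitely many $t$.

Finally, let $[\DD:\FF]<\infty$. By \eqref{eq:g} and \eqref{eq:s}, the ratios
of the terms of a hexahedron are nonconstant fractional linear functions of
$\rho$ with central coefficients. So it suffices to keep $\rho$ regular. We do
this in the first hexahedron and add it to the requirements at each step. For
a hexahedron joining the new layer to the old box, $\rho$ can be prescribed by
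the choice of $u'$. For a hexahedron inside the layer put $u'=u_3+tc^{-1}$.
Then $t(u'_3-u'_2)(u'_1-u'_2)^{-1}$ takes at $t=0$ the value $b_3cX^{-1}$,
where $X=b_1(u_3-u_1)^{-1}-b_2(u_3-u_2)^{-1}\neq0$. This is regular for a
suitable $c$, so the hexahedron is regular for all but finitely many $t$.
\end{proof}

\begin{Ex}
In Hamilton's quaternions take $(u_1,u_2,u_3,u_4)=(\qi,\qj,\qk,0)$,
$(\alpha_1,\dots,\alpha_4)=(1,2,3,0)$ and $w_i=\alpha_i^2$. Then
$g_{ij}=(\alpha_i+\alpha_j)(u_i-u_j)$. The hypercube is not commutative, since
$g_{14},g_{24},g_{34}$ are $\qi,2\qj,3\qk$. The kernel of $G$ gives its last
vertex,
\begin{align*}
26\,\bx_{1234}=26\,\bx_0&+\bx_1(-6+17\qi-2\qj+3\qk)+\bx_2(6-4\qi-8\qj+12\qk)\\
&+\bx_3(-2-3\qi+6\qj-9\qk)+\bx_4(2-10\qi+4\qj-6\qk).
\end{align*}
\end{Ex}

\section{Rigidity of noncommutative B-lattices}\label{sec:rigid}
Over a field, generic coefficients on the coordinate planes can be prescribed
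freely. The lattices of Theorem~\ref{th:exist} depend only on functions of one
variable. We show that this loss of freedom is forced, whatever the division
ring.

\begin{Th}\label{th:rigid}
Consider a finite box with $L_i$ edges in the $i$-th direction, $N\geq4$.
There is a set of $2(L_1+\dots+L_N)-3$ faces with the following property. If
$g$ is a regular solution of \eqref{eq:BKP} with no commutative hypercube,
then any solution that agrees with $g$ on these faces is equal to $g$.
\end{Th}

The theorem rests on a local statement.

\begin{Lem}\label{lem:five}
Let $g$ be a regular noncommutative solution of \eqref{eq:BKP} on a hypercube.
If a solution $g'$ shares with $g$ five of the six coefficients at a vertex,
then it shares the sixth.
\end{Lem}
\begin{proof}
Let the sixth coefficient be $g_{12}$. Choose the gauge so that $g_{12}=1$,
and suppose that $d=g'_{12}-1\neq0$. Write $\KK_{ijk}$ for the fields of the
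hexahedra of $g$ at the given vertex. Then
\[
g_{13},g_{23}\in\KK_{123},\qquad g_{14},g_{24},\ s:=s_{124}\in\KK_{124}.
\]
The triple $g'_{12},g_{13},g_{23}$ is abelian, so
$g'_{12}g_{23}^{-1}\in\KK_{123}$ and hence $d\in\KK_{123}$. Likewise
$d\in\KK_{124}$. Thus $d$ commutes with $g_{13}g_{14}^{-1}$ and lies in
$\KK_{134}$. It therefore commutes with $g_{34}g_{14}^{-1}$, and so with
$g_{34}$. By \eqref{eq:BKP}, $d$ commutes with every coefficient of $g$.

Let $\KK'$ be the field of the hexahedron with coefficients
$T_4g_{12},T_4g_{23},T_4g_{31}$. It contains $d$. The last two of these
coefficients are the same for $g$ and $g'$, so $\KK'$ also contains
\[
(T_4g'_{12})(T_4g_{12})^{-1}=g_{24}^{-1}(s+d)s^{-1}g_{24}=1+ds^{-1}.
\]
Hence $s\in\KK'$. But $s=s_{124}g_{12}^{-1}$ is regular, so $\KK'=\KK_{124}$.

This field contains $T_4g_{12}=g_{24}^{-1}sg_{14}^{-1}$, and therefore it
contains $T_4g_{31}$. So it contains the regular element
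$g_{14}T_4g_{31}=s_{314}g_{34}^{-1}$, which gives $\KK_{134}=\KK_{124}$.
Consequently $g_{13},g_{34}\in\KK_{124}$. As $g_{13}=g_{13}g_{12}^{-1}$ is
regular, $\KK_{123}=\KK_{124}$ too. All six coefficients now lie in one
subfield, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
At a corner of the box select the $2N-3$ faces with coefficients $g_{12}$,
$g_{1j}$, $g_{2j}$, $j\geq3$. Lemma~\ref{lem:five} determines the other
coefficients at the corner, and \eqref{eq:BKP} determines the first $N$-cube.
The box is obtained from this cube by attaching $\sum L_i-N$ layers. It is
enough to show that each layer is determined by two faces.

Take an edge $e$ joining the layer to the old box, and two faces through $e$
in different directions $j,l$. Any face through $e$ in a third direction $m$
lies with them in a hypercube in which five coefficients at the old end of $e$
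are known. So it is determined. A third direction exists because $N\geq4$.
Repeating the argument with the pairs $l,m$ and $j,m$, we determine all faces
through $e$.

Equation \eqref{eq:BKP} now gives two faces in different directions through
each neighbouring edge parallel to $e$. In this way all side faces are
determined. The faces inside the layer follow from \eqref{eq:BKP}.
\end{proof}

\section{The quaternionic B-lattices}\label{sec:class}

\begin{Th}\label{th:class}
Let $\DD$ be a quaternion algebra and $N\geq4$. Consider a regular B-lattice
on a box, none of whose elementary $N$-cubes is commutative. Then its
coefficients have the form \eqref{eq:g}, where $u$ and $w$ solve
\eqref{eq:KdV} on the whole box with values in $\DD$ and $\FF$, respectively.
In particular, every regular B-lattice on $\{0,1\}^N$ is commutative or of
this form.

The same holds over any division ring, provided that the three coefficients at
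each vertex of each hexahedron are linearly dependent over $\FF$.
\end{Th}

In a quaternion algebra the last assumption is automatic, by
Lemma~\ref{lem:hex}. We prove the general statement, first at a vertex, then
on an $N$-cube, and then on the box.

Suppose that we are given one dimensional subspaces $\ell_{ij}=\ell_{ji}$ of a
vector space over $\FF$, such that $\ell_{ij},\ell_{jk},\ell_{ki}$ are always
distinct and coplanar. Call a set of indices \emph{realizable} if there are
points $p_i$, for $i$ in the set, with $\FF(p_i-p_j)=\ell_{ij}$.

\begin{Lem}\label{lem:close}
A set of indices is realizable if all its quadruples containing two fixed
indices are. A realization is determined by two of its points.
\end{Lem}
\begin{proof}
Let the fixed indices be $1,2$, and choose $p_1-p_2$ spanning $\ell_{12}$.
Each further point $p_l$ must be the intersection of $p_1+\ell_{1l}$ and
$p_2+\ell_{2l}$. A realization of $\{1,2,l,m\}$ can be scaled and translated
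to contain $p_1,p_2$. It then contains $p_l,p_m$, so $p_l-p_m$ spans
$\ell_{lm}$.
\end{proof}

\begin{Lem}\label{lem:vertex}
Under the assumptions of Theorem~\ref{th:class}, the coefficients of an
$N$-cube at a vertex have the form \eqref{eq:g} for some $u_i\in\DD$,
$w_i\in\FF$ and distinct $\alpha_i\in\FF$.
\end{Lem}
\begin{proof}
Call a quadruple of directions \emph{good} if its hypercube at the vertex is
not commutative.

\emph{Step 1. For any $\ell_{ij}$ as above, if all good quadruples are
realizable, then so is $\{1,\dots,N\}$.}
Let $Q$ be a quadruple that is not good. In a suitable gauge its coefficients
lie in a maximal subfield $\KK$, which is the field of each of its hexahedra.
Let $m\notin Q$. If $g_{mi}\in\KK$ for one $i\in Q$, then for $j\in Q$,
$j\neq i$, the hexahedron $(m,i,j)$ has a ratio in $\KK$. Its field is
therefore $\KK$, and $g_{mj}\in\KK$. If this happened for every $m$, the same
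argument would give $g_{mm'}\in\KK$, and the $N$-cube would be commutative.

So there is $m$ with $g_{mi}\notin\KK$ for all $i\in Q$. Every quadruple made
of $m$ and three elements of $Q$ is then good. By Lemma~\ref{lem:close} the
set $Q\cup\{m\}$ is realizable, and so is $Q$. A second application of that
lemma finishes this step.

\emph{Step 2. The points $u_i$.}
Take $\ell_{ij}=\FF g_{ij}\subset\DD$. In each triple these subspaces are
coplanar by assumption and distinct by regularity. Let $\{1,2,3,4\}$ be good.
Then $g_{14},g_{24},g_{34}$ are independent over $\FF$, since otherwise all
six coefficients would lie in a plane and form an abelian family. Realize the
triples $\{1,2,4\}$ and $\{1,3,4\}$ with common points $p_1,p_4$. The nonzero
vector $p_2-p_3$ lies in the planes $\ell_{12}+\ell_{13}$ and
$\ell_{24}+\ell_{34}$. These planes are distinct and both contain $\ell_{23}$.
So the quadruple is realizable. By Step~1 there are $u_i\in\DD$ with
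\begin{equation}\label{eq:mu}
g_{ij}=\mu_{ij}(u_i-u_j),\qquad \mu_{ij}=\mu_{ji}\in\FF\setminus\{0\}.
\end{equation}
With $U_i=u_i-u_k$ we have
\begin{equation}\label{eq:smu}
s_{ijk}=(\mu_{ij}-\mu_{ik})U_i-(\mu_{ij}-\mu_{jk})U_j .
\end{equation}
By regularity $s_{ijk}$ is not a central multiple of $g_{jk}$, so
$\mu_{ij}\neq\mu_{ik}$.

\emph{Step 3. The points $(\alpha_i,w_i)$.}
Now take $\ell_{ij}=\FF(1,\mu_{ij})\subset\FF^2$. Let $\{1,2,3,4\}$ be good
and put $U_i=u_i-u_4$. From \eqref{eq:BKP} and \eqref{eq:smu},
\begin{equation}\label{eq:T4}
\mu_{i4}\mu_{j4}\,T_4g_{ij}
=(\mu_{ij}-\mu_{i4})U_j^{-1}-(\mu_{ij}-\mu_{j4})U_i^{-1}.
\end{equation}
The triple $U_1^{-1},U_2^{-1},U_3^{-1}$ is not abelian, so it is independent
over $\FF$. The three elements $T_4g_{ij}$ are dependent by assumption. Hence
some nonzero linear form on the span of the $U_i^{-1}$ annihilates all three.
Its values $\xi_i$ at $U_i^{-1}$ satisfy
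\[
(\mu_{ij}-\mu_{i4})\xi_j=(\mu_{ij}-\mu_{j4})\xi_i ,
\]
so none of them vanishes. For $a_i=\xi_i^{-1}$ this becomes
$\mu_{ij}(a_i-a_j)=\mu_{i4}a_i-\mu_{j4}a_j$. The points $p_4=0$ and
$p_i=a_i(1,\mu_{i4})$ are distinct, because the $\mu_{i4}$ are, and they
realize the quadruple.

By Step~1 there are points $(\alpha_i,w_i)\in\FF^2$ with
$\alpha_i\neq\alpha_j$ and $\mu_{ij}=(w_i-w_j)/(\alpha_i-\alpha_j)$. Together
with \eqref{eq:mu} this gives \eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
By a \emph{presentation} on a cell we mean parameters $\alpha_i$ and solutions
$u,w$ of \eqref{eq:KdV} on that cell, with $w$ central, for which \eqref{eq:g}
holds. This notion is invariant under reflections.

\emph{Existence on an $N$-cube.}
Take the data of Lemma~\ref{lem:vertex} at the lowest vertex, which we treat
as even. Let $y$ and $z$ be the $\DD$-valued solutions of \eqref{eq:Moutard}
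that vanish at this vertex and take the values $u_i$ and $w_i$, respectively,
at its neighbours. Put $(u,w)=(y,z)$ at odd vertices and $(u,w)=(z,y)$ at even
vertices. On every face the two Moutard equations read
\[
(u_{ij}-u)g_{ij}=w_i-w_j,\qquad (w_{ij}-w)g_{ij}=u_i-u_j .
\]
Suppose that at some vertex $w$ and all $w_i$ are central and \eqref{eq:g}
holds. Then these two equations say that $u$ and $w$ satisfy \eqref{eq:KdV} on
the faces based at that vertex. In particular each $w_{ij}$ is central. The
computation in Proposition~\ref{prop:KdV} then gives \eqref{eq:g} at the next
vertices. By induction we obtain a presentation on the cube.

\emph{Extension from a face.}
For nonzero $\kappa,\sigma\in\FF$, presentations are preserved by
\[
\alpha_i\mapsto\kappa\alpha_i,\qquad
(u,w)\mapsto
\begin{cases}
(\sigma u,\ \kappa\sigma^{-1}w)&\text{at odd vertices},\\
(\kappa\sigma^{-1}u,\ \sigma w)&\text{at even vertices}.
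\end{cases}
\]
They are also preserved by adding a central constant to all $\alpha_i$, and by
adding constants from $\DD\times\FF$ to $(u,w)$ separately on each parity
class. These operations act transitively on the presentations on a face.
Indeed, $\kappa$ and $\sigma$ adjust $\alpha_i-\alpha_j$ and $w_i-w_j$, and
the other diagonal differences then follow from \eqref{eq:g} and
\eqref{eq:KdV}. Hence every presentation on a face extends to each $N$-cube
containing the face.

The extension to any cell is unique. In a hexahedron, $u_i$ and $u_j$
determine $u_k$ by Lemma~\ref{lem:close}. This fixes $\mu_{ik}$ and
$\mu_{jk}$, which are distinct by \eqref{eq:smu} and so determine
$(\alpha_k,w_k)$. The remaining values follow from \eqref{eq:KdV}. Any two
faces of a cell are joined by a chain of its hexahedra.

\emph{Gluing.}
A presentation therefore continues uniquely from an $N$-cube to an adjacent
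one across their common facet. Four $N$-cubes around a cell of codimension two
have a face in common, because $N\geq4$. So continuation around this cell is
trivial. Such circuits generate all closed paths of adjacent $N$-cubes in a
box, and hence continuation is independent of the path. The $N$-cubes
containing a given vertex or edge are connected through facets containing it.
Thus $u$, $w$ and the parameters are well defined on the whole box. The
parameters agree on opposite edges of every face, so $\alpha_i$ depends only
on $n_i$.
\end{proof}

\begin{Rem}
Take \eqref{eq:mu} with $N=4$, arbitrary real $\mu_{ij}\neq0$, and quaternions
$u_i$ that are affinely independent over the reals. All conditions of order
three in Theorem~\ref{th:crit} hold. By \eqref{eq:T4}, however, a B-hypercube
can exist only if
\[
(\mu_{12}-\mu_{14})(\mu_{23}-\mu_{24})(\mu_{13}-\mu_{34})
=(\mu_{12}-\mu_{24})(\mu_{23}-\mu_{34})(\mu_{13}-\mu_{14}).
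\]
So there is a second obstruction, invisible on the hexahedra through the
initial vertex.
\end{Rem}

\begin{Rem}
Regularity cannot be dropped from Theorem~\ref{th:class} or from
Lemma~\ref{lem:five}. Take $g_{12}=a$, $g_{34}=b$ and
$g_{13}=g_{14}=g_{23}=g_{24}=1$, with $a,b\neq0$. The conditions of
Theorem~\ref{th:crit} hold for all $a,b$, and the kernel of $G$ is spanned by
$(1,a^{-1},-a^{-1},b^{-1},-b^{-1})^{T}$. For $ab\neq ba$ the hypercube is not
commutative. It is not of the form \eqref{eq:mu} either, because that would
make $u_1-u_3$ and $u_2-u_3$ central, and with them $a$.
\end{Rem}

\section{Conclusions and discussion}
The failure of the M\"obius theorem over a noncommutative division ring does
not rule out noncommutative B-lattices. When the centre is infinite they exist
in every dimension. What it does rule out, for regular lattices with no
commutative hypercube, is two dimensional initial data. Over the quaternions
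such lattices are described completely by two copies of the lattice potential
KdV equation.

Theorems~\ref{th:crit} and~\ref{th:rigid} hold over every division ring, but
our classification is complete only in the regular quaternionic case. In
larger division rings Proposition~\ref{prop:KdV} allows both $u$ and $w$ to be
noncommutative, and we do not know all the solutions. We have also not
classified nonregular lattices, or three dimensional lattices that admit no
fourth direction.

\end{document}
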